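\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\hO{\widehat\Omega}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\clac}{cl_{ac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

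\begin{document}

\title[Titchmarsh--Weyl theory at boundary points]{Titchmarsh--Weyl theory for Schr\"odinger operators at individual boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that a single scalar function, the kernel of the Dirichlet-to-Neumann map at two boundary points, characterizes the isolated and embedded eigenvalues and the absolutely continuous and singular continuous spectrum of a selfadjoint Schr\"odinger operator. The points only have to avoid exceptional sets of codimension one in the boundary, and this codimension is optimal. Moreover, the kernel on a sequence which converges to one boundary point from sufficiently many directions determines the operator itself; in the plane every convergent sequence of distinct points suffices. The domain is arbitrary apart from a small $C^{1,1}$ piece of its boundary, the potential is locally bounded, and the operator need not be semibounded.
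\end{abstract}

\maketitle

\section{Introduction}

The Titchmarsh--Weyl function of a Schr\"odinger operator on the half-line is a scalar function, built from the values of a solution and its derivative at one point. Two classical facts account for its importance. Its behaviour near the real axis describes every part of the spectrum \cite{CE69,T09}, and by the Borg--Marchenko theorem it determines the potential \cite{M86}.

For $A=-\Delta+q$ on an exterior $C^2$-domain $\Omega\subset\R^n$, with bounded $q$ and a Dirichlet boundary condition, J.~Behrndt and J.~Rohleder \cite{BR16} proved an analog of the first fact. They characterized the resolvent set, the eigenvalues and eigenspaces, and the continuous and absolutely continuous spectrum through the Dirichlet-to-Neumann map $M(z)$ on the whole boundary, and they gave a sufficient condition for the absence of singular continuous spectrum. In \cite{BR15} they treated abstract Weyl functions and elliptic operators on $\R^n$. In \cite{BR20} they showed, for elliptic operators on unbounded Lipschitz domains, that $M(\cdot)$ on an open part of the boundary determines the operator up to unitary equivalence. For partial differential operators, all of these results use infinitely many scalar functions $(M(\cdot)g,h)$, with $g$ and $h$ ranging over the boundary data on an open set.

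The purpose of this paper is to replace open sets by points. Let $\Omega$ be any connected open set, let $\Gamma$ be a $C^{1,1}$ piece of $\partial\Omega$, let $q$ be locally bounded, and let $A$ be any selfadjoint realization with a Dirichlet condition on $\Gamma$. Off the diagonal of $\Gamma\times\Gamma$ the map $M(z)$ has a continuous kernel $M(z;x,y)$. Theorem~\ref{thm:two} states that the \emph{one scalar function}
\[
 z\mapsto M(z;x,y)
\]
characterizes all parts of the spectrum, provided that $y$, and then $x$, avoid a countably $(n-2)$-rectifiable set. For $n=2$ only countably many points are excluded in each choice. The criterion for the absence of singular continuous spectrum is necessary as well as sufficient. The exceptional sets depend on $A$, and no finite set of points works for all potentials (Proposition~\ref{prop:sharp}). However, sets which we call \emph{thick} work for all $A$, and they also give the spectral multiplicity, even if $x$ and $y$ range over two such sets lying far apart (Theorem~\ref{thm:thick}). Examples are all sets of Hausdorff dimension greater than $n-2$, suitable convergent sequences, and for $n=2$ all sets with a limit point in $\Gamma$. Finally, Theorem~\ref{thm:BM} is an analog of the Borg--Marchenko theorem. If the two sets are thick at the same point, then the kernel on their product determines not only the unitary equivalence class of $A$, but the potential on all of $\Omega$ and the boundary conditions outside $\Gamma$.

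Several earlier results and methods are related to ours. That generic vectors have maximal type for an operator measure, and that multiplicities are ranks of densities, is known in abstract form \cite{MM04}; this gives no information on point evaluations. Coefficients are recovered from data on open sets by the boundary control method of M.\,I.~Belishev \cite{B87} together with D.~Tataru's theorem \cite{T95}; see \cite{KKL01,KMO19}, and \cite{HLOS18} for complete manifolds. Lemma~\ref{lem:dist} follows this method. For compact manifolds M.~Lassas and L.~Oksanen \cite{LO10} proved uniqueness for two disjoint open sets whose closures meet, and Lemma~\ref{lem:U} is in the spirit of their work. For open sets at positive distance see the recent paper \cite{Y26}, which also contains a version of Theorem~\ref{thm:thick}~(ii) for open subsets of closed manifolds. Strong unique continuation for waves is due to G.~Lebeau \cite{L99} and, at the boundary, to S.~Vessella \cite{V17}, whose argument we adapt in Proposition~\ref{prop:uc}. We have not found the results on pairs of points or on thick sets in the literature, even for bounded smooth domains.

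\section{Preliminaries}

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and assume that near each point of $\Gamma$, in suitable Cartesian coordinates, $\Omega$ is the region above the graph of a $C^{1,1}$ function. Put $\hO=\Omega\cup\Gamma$. Let $q$ be real, measurable and bounded on compact subsets of $\hO$, and let $\cL=-\Delta+q$. We write
\[
 \cH=\{u\in H^2_{\rm loc}(\hO):u|_\Gamma=0\}.
\]
Throughout, $A$ is \emph{any} selfadjoint operator in $L^2(\Omega)$ such that
\begin{equation}\label{A}
 \dom A\subset\cH,\qquad Au=\cL u,
\end{equation}
and $E(\cdot)$ is its spectral measure. By Green's identity each $u\in\cH$ with compact support in $\hO$ belongs to $\dom A^*=\dom A$. The Dirichlet operator of \cite{BR16} satisfies \eqref{A} on each component of its domain, with $\Gamma$ the whole boundary.

The local $L^p$ theory of the Dirichlet problem \cite[Chapter 9]{GT} and Sobolev embeddings give an integer $N=N(n)\geq 1$ such that, for relatively open sets $V'\Subset V\Subset\hO$,
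\begin{equation}\label{reg}
 \|u\|_{H^2(V')}+\|u\|_{C^{1,1/2}(\overline{V'})}\le C\sum_{j=0}^N\|\cL^ju\|_{L^2(V)}
\end{equation}
whenever $u,\dots,\cL^{N-1}u$ are of class $H^2$ in $V$ and vanish on $\Gamma\cap V$. Set $\theta(z)=(1+z^2)^N$ and let $\partial_\nu$ be the outer normal derivative. By \eqref{reg} there are vectors $\xi_x\in L^2(\Omega)$, depending continuously on $x\in\Gamma$, with
\[
 (f,\xi_x)=\partial_\nu\big(\theta(A)^{-1}f\big)(x),\qquad f\in L^2(\Omega).
\]
On bounded Borel sets we define the complex measures
\[
 d\mu_{xy}(t)=\theta(t)^2\,d(E(t)\xi_y,\xi_x),\qquad x,y\in\Gamma.
\]

Let $g=G|_\Gamma$, where $G\in H^2(\Omega)$ has compact support in $\hO$. For $z\in\rho(A)$ the function
\[
 \gamma(z)g=G-(A-z)^{-1}(\cL-z)G
\]
does not depend on the choice of $G$ and solves $\cL u=zu$, $u|_\Gamma=g$. The \emph{Dirichlet-to-Neumann map} is $M(z)g=\partial_\nu\gamma(z)g|_\Gamma$.

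\begin{lemma}\label{lem:kernel}
For $z\in\rho(A)$ there is a unique continuous function $M(z;\cdot,\cdot)$ on $\{(x,y)\in\Gamma\times\Gamma:x\ne y\}$ such that
\[
 (M(z)g)(x)=\int_\Gamma M(z;x,y)g(y)\,dy,\qquad x\in\Gamma\setminus\supp g.
\]
For $x\neq y$ and each bounded open interval $I$ the function
\begin{equation}\label{rep}
 z\mapsto M(z;x,y)+\int_I\frac{d\mu_{xy}(t)}{t-z}
\end{equation}
extends holomorphically to $\rho(A)\cup I$.
\end{lemma}

\begin{proof}
Green's identity gives
\begin{equation}\label{green}
 (\gamma(z)g,f)=-\big(g,\partial_\nu(A-\overline z)^{-1}f\big)_{L^2(\Gamma)},\qquad f\in L^2(\Omega).
\end{equation}
Let $V\Subset\hO$ be relatively open. By \eqref{reg} and the Riesz theorem there are $k_x\in L^2(V)$, continuous in $x\in\Gamma\cap V$, such that $\partial_\nu u(x)=(u,k_x)$ for all $u\in\cH$ with $\cL u=zu$ in $V$. If $\supp g\cap\overline V=\emptyset$ we may take $G=0$ on $V$, so that $(M(z)g)(x)=(\gamma(z)g,k_x)$. Thus \eqref{green} yields the kernel
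\[
 M(z;x,y)=-\overline{\partial_\nu\big((A-\overline z)^{-1}k_x\big)(y)},\qquad x\in\Gamma\cap V,\ y\in\Gamma\setminus\overline V,
\]
which is continuous by \eqref{reg}. Continuous kernels are unique, so these local definitions are compatible.

Let $g,h$ be boundary data as above, $\omega=(E(\cdot)\gamma(i)g,\gamma(i)h)$, and $\xi_g=\int_\Gamma g(y)\xi_y\,dy$. From \eqref{green} and $\gamma(z)=\gamma(i)+(z-i)(A-z)^{-1}\gamma(i)$ we get $\xi_g=-(A-i)\theta(A)^{-1}\gamma(i)g$ and
\[
 (M(z)g,h)=(M(i)g,h)-\int_\R\frac{(z-i)(t+i)}{t-z}\,d\omega(t).
\]
Hence $(M(z)g,h)+\theta(z)^2((A-z)^{-1}\xi_g,\xi_h)$ equals
\[
 (M(i)g,h)+\int_\R\frac{\theta(z)^2\theta(t)^{-2}(1+t^2)-(z-i)(t+i)}{t-z}\,d\omega(t).
\]
The numerator vanishes at $z=t$, so this is a polynomial in $z$ of degree less than $4N$. Let $g$ and $h$ run through approximate identities at $y$ and $x$. It follows that $M(z;x,y)+\theta(z)^2((A-z)^{-1}\xi_y,\xi_x)$ is a polynomial too. Splitting the spectral integral into its parts over $I$ and $\R\setminus I$ proves the last assertion.
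\end{proof}

We need two notions of size for subsets of $\Gamma$. For $X\subset\Gamma$ and $x_0\in\Gamma$ let $\Tan(X,x_0)$ be the set of all limits of $(x_l-x_0)/|x_l-x_0|$, where $x_l\in X\setminus\{x_0\}$ and $x_l\to x_0$. It is a compact subset of the unit sphere of the tangent space at $x_0$.

\begin{definition}
A set $X\subset\Gamma$ is \emph{thick at} $x_0\in\Gamma$ if no nonzero homogeneous polynomial on the tangent space vanishes on $\Tan(X,x_0)$. It is \emph{thick} if it is thick at some point of $\Gamma$. It is \emph{thin} if it is covered by countably many Lipschitz images of subsets of $\R^{n-2}$.
\end{definition}

For $n=2$, thin means countable, and thick at $x_0$ means that $x_0$ is a limit point. In any dimension, if $X$ and $Y$ are thick at $x_0$ and $y_0$ (possibly $X=Y$), an inductive choice gives disjoint sequences in $X$ and $Y$ which converge to $x_0$ and $y_0$ and have the same limit directions. So two thick sets may always be shrunk to countable disjoint ones.

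Identify a piece of $\Gamma$ with an open subset of $\R^{n-1}$ by a graph chart, and consider the countably many truncated cones
\begin{equation}\label{cones}
 Q=\big\{v\in\R^{n-1}:0<|v|<r,\ \big|v/|v|-e\big|<r\big\},
\end{equation}
with $r\in(0,1)$ rational and $e$ in a countable dense set of unit vectors. If $X$ is not thick at $x$, then $X\cap(x+Q)=\emptyset$ for some $Q$. A set in which no difference of two points lies in a given $Q$ is thin, since the projection along $e$ is bi-Lipschitz on its subsets of diameter less than $r$. Therefore every set which is not thin is thick. This applies to all sets of Hausdorff dimension greater than $n-2$.

Next fix $x_0\in\Gamma$ and coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_n>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. We flatten the boundary in the manner of \cite{AE97}. With $\mathbf n=(-\nabla\psi,1)$ and a mollifier $\chi$ on $\R^{n-1}$ put
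\[
 \Phi(\zeta)=(\zeta',\psi(\zeta'))+\zeta_n\int\chi(v)\,\mathbf n(\zeta'-\zeta_nv)\,dv .
\]
Integration by parts in $v$ shows that $D\Phi$ is Lipschitz. Moreover $D\Phi(0)=1$, and on $\{\zeta_n=0\}$ the vector $\partial_n\Phi=\mathbf n$ is orthogonal to $\partial_j\Phi$, $j<n$. Let $\kappa=\det D\Phi$ and $a=\kappa(D\Phi^\top D\Phi)^{-1}$ for $\zeta_n\ge0$. The entries $a_{jn}=a_{nj}$, $j<n$, vanish on $\{\zeta_n=0\}$; we extend them as odd functions of $\zeta_n$. The other entries, $\kappa$, and $q_0=q\circ\Phi$ are extended as even functions. Then $a$ and $\kappa$ are Lipschitz on a ball $B_R$ about $0$. If $\widetilde u$ denotes the odd extension of $u\circ\Phi$, then for $u\in\cH$
\[
 \widetilde u\in H^2(B_R),\qquad \widetilde{\cL u}=-\kappa^{-1}\diver(a\nabla\widetilde u)+q_0\widetilde u .
\]
The following expansion is of a classical type, going back to \cite{B55}.

\begin{lemma}\label{lem:exp}
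Let $k\ge1$ be an integer, let $R$ be small, and let $u\in\cH$ satisfy $|\widetilde u|+|\widetilde{\cL u}|\le C_0|\zeta|^{k-1/2}$ on $B_R$. Then there is a harmonic polynomial $P$, homogeneous of degree $k$ (possibly zero), with
\begin{equation}\label{exp}
 |\widetilde u-P|+|\zeta|\,|\nabla(\widetilde u-P)|\le CC_0|\zeta|^{k+1/2}\quad\text{on }B_{R/4},
\end{equation}
where $C$ is independent of $u$. With $p=-\partial_nP(\cdot,0)$ one has
\[
 \partial_\nu u(x)=p(x')+O(|x'|^{k-1/2}),
\]
and $p=0$ implies $P=0$. In particular, $P=0$ if $\partial_\nu u$ vanishes on a set which is thick at $x_0$.
\end{lemma}

\begin{proof}
Let $C_0=1$. By the rescaled interior $W^{2,2n}$ estimate, the $L^{2n}$ mean of $|\nabla\widetilde u|+r|D^2\widetilde u|$ over $B_r$, $r\le R/2$, is $O(r^{k-3/2})$. Since $a$ is Lipschitz and $a(0)=1$, the same holds for $f=\Delta\widetilde u$. Let $F$ be the fundamental solution of $\Delta$, let $F_k(\cdot,\eta)$ be the Taylor polynomial of degree $k$ of $F(\cdot-\eta)$ at $0$, and put
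\[
 v(\zeta)=\int_{B_{R/2}}\big(F(\zeta-\eta)-F_k(\zeta,\eta)\big)f(\eta)\,d\eta .
\]
For $|\eta|>2|\zeta|$ the bracket is $O(|\zeta|^{k+1}|\eta|^{1-n-k})$. For $|\eta|\le2|\zeta|$ it is the sum of $F(\zeta-\eta)-F(-\eta)$, which is homogeneous of degree $2-n$, and of terms $O(|\zeta|^j|\eta|^{2-n-j})$, $1\le j\le k$. H\"older's inequality and summation over dyadic annuli give $v=O(|\zeta|^{k+1/2})$.

Since $F_k(\cdot,\eta)$ is harmonic, so is $\widetilde u-v$ in $B_{R/2}$. Let $P$ be its Taylor polynomial of degree $k$. Then $\widetilde u-P=O(|\zeta|^{k+1/2})$, and the gradient bound follows from the interior estimate for $\Delta(\widetilde u-P)=f$. The polynomial $P$ is homogeneous of degree $k$ because it is $O(|\zeta|^{k-1/2})$, and it is odd in $\zeta_n$ because $\widetilde u$ is. So $p=0$ means that $P$ has zero Cauchy data on $\{\zeta_n=0\}$, whence $P=0$. The formula for $\partial_\nu u$ follows from $\partial_\nu u=-|\mathbf n|^{-1}\partial_n\widetilde u(\cdot,0)$. If $\partial_\nu u=0$ on $X$, it shows that $p$ vanishes on $\Tan(X,x_0)$.
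\end{proof}

Let $d$ be the path distance in $\Omega$, extended by continuity to $\hO$. We use two known results.

The first is Tataru's theorem \cite{T95}; see \cite{LL19,LL23} for bounded potentials and for the global form. \emph{If $w\in C^\infty((-T,T);H^2_{\rm loc}(\Omega))$ solves $w''+\cL w=0$ and vanishes on $(-T,T)\times V$, where $V\subset\Omega$ is open, then $w(0)=0$ on $\{x:d(x,V)<T\}$.}

The second is the Carleman estimate of Escauriaza and Vessella, in the form of \cite[Theorem 2.1]{NRT19}. \emph{Let $\cP$ be a uniformly elliptic operator in divergence form on a ball $B$ about $0$, with real symmetric Lipschitz leading coefficients and bounded lower order terms. There are a constant $C$ and a weight $\omega$, comparable to the distance from $0$, such that}
\begin{equation}\label{carleman}
 \int\big(k\,\omega^{1-2k}|\nabla v|^2+k^3\omega^{-1-2k}|v|^2\big)\le C\int\omega^{2-2k}|\cP v|^2
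\end{equation}
\emph{for all large $k$ and all $v\in H^2$ with compact support in $B\setminus\{0\}$.}

\begin{proposition}\label{prop:uc}
Let $0<T\le\infty$ and let $w\in C^\infty((-T,T);\cH)$ solve $w''+\cL w=0$. Assume one of the following.
\begin{enumerate}
\item For every $k$ one has $|\widetilde w(t)|+|\nabla\widetilde w(t)|=O(|\zeta|^k)$, locally uniformly in $t$.
\item There is a set $X$, thick at $x_0$, such that $\partial_\nu w(t)=0$ on $X$ for all $t$.
\end{enumerate}
Then $w(0)=0$ on $\{x\in\Omega:d(x,x_0)<T\}$.
\end{proposition}

\begin{proof}
The time derivatives satisfy $\cL w^{(j)}=-w^{(j+2)}$, so by \eqref{reg} they are locally bounded in $C^{1,1/2}$. Hence they all satisfy the hypothesis of Lemma~\ref{lem:exp} with $k=1$. Under (ii) their normal derivatives vanish on $X$. The lemma, applied to all $w^{(j)}$ at once, then allows us to pass from $k$ to $k+1$ on a smaller ball. Thus (ii) implies (i).

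Assume (i). We use the transformation from \cite{V17}, an idea which goes back to J.~Boman. Fix $0<\delta<T$ and $|t_0|<T-\delta$. Let $\phi_k(t)=c_k(1-t^2/\delta^2)^k$, with $c_k=O(\sqrt k)$ chosen so that $\int_{-\delta}^\delta\phi_k=1$, and put
\[
 v_k(\zeta,s)=\int_{-\delta}^\delta\phi_k(t+is)\,\widetilde w(t_0+t,\zeta)\,dt,\qquad
 \cP=\kappa\,\partial_s^2+\diver_\zeta a\nabla_\zeta-\kappa q_0 .
\]
Two integrations by parts give
\[
 \cP v_k=\kappa\Big[\phi_k(t+is)\widetilde w'(t_0+t)-\phi_k'(t+is)\widetilde w(t_0+t)\Big]_{t=-\delta}^{t=\delta}.
\]
On a fixed small ball $B\subset\R^{n+1}$ we therefore have
\[
 |v_k|+|\nabla v_k|\le C'C^k,\qquad|\cP v_k|\le C'C^k|s|^{k-1}.
\]
Here and below the constants are independent of $k$, and only $C'$ depends on $t_0$. Multiply $v_k$ by a fixed function in $C_c^\infty(B)$ which equals $1$ near $0$. By (i), $v_k$ and $\nabla v_k$ vanish to infinite order at $0$, so \eqref{carleman} applies to the product: a second cut-off near $0$ disappears in the limit. Since $\omega^{1-k}|s|^{k-1}\le C^k$, the right-hand side is at most $C'C^k$. Hence
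\[
 \|v_k\|_{H^1(B_r)}\le C'(Cr)^{k-1/2},
\]
which tends to $0$ for some small $r$ independent of $t_0$. On the other hand $v_k(\cdot,0)\to\widetilde w(t_0)$ uniformly. By the trace theorem $\widetilde w(t_0,\zeta)=0$ for $|\zeta|<r$ and $|t_0|<T-\delta$. Now apply Tataru's theorem and let $\delta\searrow0$.
\end{proof}

\begin{corollary}\label{cor:uc}
The following assertions hold.
\begin{enumerate}
\item Let $\lambda\in\R$ and let $0\ne u\in\cH$ solve $\cL u=\lambda u$. At each $x_0\in\Gamma$ there is a nonzero homogeneous polynomial $p$ with $\partial_\nu u(x)=p(x')+o(|x'|^{\deg p})$. In particular, the zero set of $\partial_\nu u$ is not thick.
\item If $X$ is thick, the vectors $E(\Lambda)\xi_x$, with $x\in X$ and $\Lambda\subset\R$ bounded and Borel, span a dense subspace of $L^2(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Lemma~\ref{lem:exp} with $k=1,2,\dots$ until $P\ne0$. If this never happened, $w(t)=\cos(t\sqrt\lambda)u$ would satisfy Proposition~\ref{prop:uc}~(i) with $T=\infty$, and $u$ would vanish.

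(ii) The orthogonal complement reduces $A$. If it is nontrivial, it contains some $v\ne0$ in $\ran E(\Lambda)$ with $\Lambda$ bounded. Then $w(t)=\cos(t\sqrt A)v$ satisfies $\partial_\nu w(t)(x)=(\theta(A)w(t),\xi_x)=0$ on $X$, which contradicts Proposition~\ref{prop:uc}.
\end{proof}

\section{Titchmarsh--Weyl theory at boundary points:\\ A characterization of the spectrum}

In this section the measures $\mu_{xy}$ are compared with $E(\cdot)$. By the spectral theorem there are a finite measure $\mu$ with the same null sets as $E(\cdot)$, Borel sets $\R=\Lambda_1\supset\Lambda_2\supset\cdots$, and a unitary map
\[
 \cF:\bigoplus_kL^2(\Lambda_k,\mu)\to L^2(\Omega)
\]
which carries multiplication by $\lambda$ into $A$. The multiplicity function of $A$ is $\mathfrak m(\lambda)=\#\{k:\lambda\in\Lambda_k\}$. We start with a version of the expansion in generalized eigenfunctions \cite{B68} which holds up to $\Gamma$.

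\begin{lemma}\label{lem:eig}
There are measurable maps $u_k:\R\to\cH$, zero outside $\Lambda_k$, with the following properties for $\mu$-almost all $\lambda$. The functions $u_k(\lambda)$ with $\lambda\in\Lambda_k$ are linearly independent solutions of $\cL u=\lambda u$, and for each $V\Subset\hO$ their norms in $H^2(V)$ and $C^1(\overline V)$ are square summable. Moreover, for all $x,y\in\Gamma$,
\begin{equation}\label{K}
 d\mu_{xy}(\lambda)=K_\lambda(x,y)\,d\mu(\lambda),\qquad K_\lambda(x,y)=\sum_k\partial_\nu u_k(\lambda)(x)\,\overline{\partial_\nu u_k(\lambda)(y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be a bounded interval. By \eqref{reg} the maps $f\mapsto A^jE(I)f|_V$ are bounded into $L^\infty(V)$, hence Hilbert--Schmidt into $L^2(V)$, for every $V\Subset\hO$. Again by \eqref{reg}, $f\mapsto E(I)f|_V$ is Hilbert--Schmidt into $H^2(V)$. Its composition with $\cF$ therefore has a square integrable $H^2(V)$-valued kernel. Exhausting $\R$ and $\hO$ we obtain $\cH$-valued maps $u_k$ such that
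\begin{equation}\label{F}
 \int_I\sum_k\|u_k(\lambda)\|_{H^2(V)}^2\,d\mu<\infty,\qquad \cF\phi=\int\sum_k\phi_k(\lambda)u_k(\lambda)\,d\mu
\end{equation}
for all $\phi$ of bounded support. Applying $\cL$ gives $\cL u_k(\lambda)=\lambda u_k(\lambda)$ almost everywhere. Then \eqref{reg} shows that \eqref{F} also holds with $C^1(\overline V)$ in place of $H^2(V)$. Taking normal derivatives at $x$ we find $(\cF^{-1}\xi_x)_k(\lambda)=\theta(\lambda)^{-1}\overline{\partial_\nu u_k(\lambda)(x)}$, which gives \eqref{K}.

If linear independence failed, there would be an index $k$ and a bounded set $\Lambda\subset\Lambda_k$ of positive measure on which $u_1,\dots,u_{k-1}$ are independent and $u_k=\sum_{j<k}c_ju_j$. The $c_j$ are measurable, and bounded after shrinking $\Lambda$. Then $\cF$ would annihilate $\mathbf 1_\Lambda(c_1,\dots,c_{k-1},-1,0,\dots)$, which is impossible.
\end{proof}

In the presence of continuous spectrum, uncountably many zero sets of normal derivatives have to be considered, and their union may be all of $\Gamma$. The next lemma deals with this difficulty.

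\begin{lemma}\label{lem:thin}
Let $f_\lambda(x)$ be measurable in $\lambda\in\R$ and continuous in $x\in\Gamma$. Assume that for $\mu$-almost all $\lambda$ the zero set of $f_\lambda$ is not thick. Then
\[
 Z=\big\{x\in\Gamma:\mu(\{\lambda:f_\lambda(x)=0\})>0\big\}
\]
is thin.
\end{lemma}

\begin{proof}
It suffices to work in one graph chart $O\subset\R^{n-1}$. For a cone $Q$ from \eqref{cones} let
\[
 \Lambda_Q(x)=\{\lambda:f_\lambda(x)=0\text{ and }f_\lambda\text{ has no zero in }(x+Q)\cap O\}.
\]
This set is measurable, as $(x+Q)\cap O$ is $\sigma$-compact. If $x\in Z\cap O$, then $\mu(\Lambda_Q(x))>0$ for some $Q$. By outer regularity of $\mu$ there is then an open interval $I$ with rational endpoints such that $x$ belongs to
\[
 Z_{Q,I}=\{x\in O:\mu(\Lambda_Q(x)\cap I)>\mu(I)/2\}.
\]
For $x,y\in Z_{Q,I}$ the sets $\Lambda_Q(x)$ and $\Lambda_Q(y)$ intersect, and this forces $y-x\notin Q$. Hence each of the countably many sets $Z_{Q,I}$ is thin.
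\end{proof}

For $x\ne y$, $\lambda\in\R$ and $\eta>0$ put
\[
 J_\eta(\lambda)=\frac{M(\lambda-i\eta;x,y)-M(\lambda+i\eta;x,y)}{2\pi i},\qquad
 R(\lambda)=\lim_{\eta\searrow0}i\eta M(\lambda+i\eta;x,y),
\]
and $J_0=\lim_{\eta\searrow0}J_\eta$ where the limit exists in $\C$. Let
\begin{align*}
 \Sigma_{\rm ac}&=\{\lambda:J_0(\lambda)\text{ exists and is not }0\},\\
 \Sigma_{\rm sc}&=\{\lambda:|J_\eta(\lambda)|\to\infty\text{ as }\eta\searrow0,\text{ and }R(\lambda)=0\}.
\end{align*}
The arguments $x,y$ are displayed when needed. We write $\clac(\Sigma)$ for the set of all points whose neighborhoods all meet $\Sigma$ in positive Lebesgue measure. An analytic continuation into a real point is required to agree with the given function on both sides of $\R$. The first main result reads as follows.

\begin{theorem}\label{thm:two}
Let $A$ be a selfadjoint operator as in \eqref{A}. There are a thin set $Z\subset\Gamma$ and, for each $y\in\Gamma\setminus Z$, a thin set $Z_y\ni y$ such that for all $x\in\Gamma\setminus Z_y$ the measures $|\mu_{xy}|$ and $E(\cdot)$ have the same null sets. In particular, this is true for almost all $(x,y)\in\Gamma\times\Gamma$. For every such pair, with $m=M(\cdot;x,y)$ and $\lambda\in\R$, the following assertions hold.
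\begin{enumerate}
\item $\lambda\in\rho(A)$ if and only if $m$ has an analytic continuation into $\lambda$.
\item $\lambda$ is an eigenvalue if and only if $R(\lambda)\ne0$. It is an isolated eigenvalue if and only if it is a pole of $m$.
\item $\lambda\in\sigma_{\rm c}(A)=\sigma(A)\setminus\sigma_{\rm p}(A)$ if and only if $R(\lambda)=0$ and $m$ has no analytic continuation into $\lambda$.
\item $E(\Sigma_{\rm ac})$ is the projection onto the absolutely continuous subspace, and $\sigma_{\rm ac}(A)=\clac(\Sigma_{\rm ac})$.
\item $E(\Sigma_{\rm sc})$ is the projection onto the singular continuous subspace. If $a<b$ are not eigenvalues, then $\sigma_{\rm sc}(A)\cap(a,b)=\emptyset$ if and only if
\begin{equation}\label{sc}
 \lim_{\eta\searrow0}\int_a^b|J_\eta(t)|\,dt=\int_a^b|J_0(t)|\,dt+\sum_{a<t<b}|R(t)| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:uc}~(i), Lemma~\ref{lem:thin} applies to $f_\lambda=\partial_\nu u_1(\lambda)$. Let $Z$ be the resulting thin set and let $y\notin Z$. For $\mu$-almost all $\lambda$ we have $K_\lambda(y,y)>0$. So $K_\lambda(\cdot,y)$ is the normal derivative of the \emph{nonzero} solution $\sum_k\overline{\partial_\nu u_k(\lambda)(y)}\,u_k(\lambda)$. A second application of Lemma~\ref{lem:thin}, now to $f_\lambda=K_\lambda(\cdot,y)$, gives a thin set, to which we add $y$ to obtain $Z_y$. For $x\notin Z_y$ the density in \eqref{K} is nonzero $\mu$-almost everywhere, as claimed. The set of pairs with this property is measurable and thin sets have surface measure zero, so Fubini's theorem gives the statement on almost all pairs.

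Now let $x\ne y$ be arbitrary. By \eqref{rep}, $J_\eta$ differs on $I$ from the Poisson integral of $\mathbf 1_I\mu_{xy}$ by a term which tends to zero locally uniformly. The standard boundary properties of Poisson integrals \cite{J06,T09} give the following.
\begin{itemize}
\item[(a)] $R(\lambda)=\mu_{xy}(\{\lambda\})$ for every $\lambda$.
\item[(b)] $J_0$ exists Lebesgue almost everywhere and is the density of the absolutely continuous part of $\mu_{xy}$.
\item[(c)] $|J_\eta|\to\infty$ almost everywhere for the singular part of $|\mu_{xy}|$.
\item[(d)] $\int_a^b|J_\eta|\,dt\to|\mu_{xy}|((a,b))$ if $a$ and $b$ are not atoms.
\end{itemize}
For (c), recall that the quotient of the Poisson integrals of a complex measure $\tau$ and of $|\tau|$ tends $|\tau|$-almost everywhere to the unimodular function $d\tau/d|\tau|$; this reduces (c) to positive measures. In (d) the lower bound comes from the weak convergence $J_\eta\,dt\to d\mu_{xy}$, and the upper bound from comparison with the Poisson integral of $\mathbf 1_I|\mu_{xy}|$.

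By \eqref{rep} and (d), $m$ continues analytically into $\lambda$ if and only if $|\mu_{xy}|$ vanishes near $\lambda$. If $|\mu_{xy}|$ and $E(\cdot)$ have the same null sets, this is (i), and (a) gives the first part of (ii). At an isolated eigenvalue \eqref{rep} shows that $m$ has a simple pole; conversely a pole is an isolated point of $\sigma(A)$ by (i). Item (iii) follows from (i) and (ii). By (a)--(c), the restrictions of $|\mu_{xy}|$ to $\Sigma_{\rm ac}$ and $\Sigma_{\rm sc}$ are its absolutely continuous and singular continuous parts. Hence the same holds for the equivalent measure $\mu$. Together with (b) this proves (iv) and the first part of (v). Finally, by (a), (b) and (d), the two sides of \eqref{sc} differ by the singular continuous mass of $|\mu_{xy}|$ in $(a,b)$.
\end{proof}

In the next theorem the points are chosen independently of $A$, and eigenspaces and multiplicities are recovered as well. The rank of an infinite matrix is the supremum of the ranks of its finite submatrices.

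\begin{theorem}\label{thm:thick}
Let $X,Y\subset\Gamma$ be thick; without loss of generality let them be countable and disjoint. For every selfadjoint $A$ as in \eqref{A} the following assertions hold.
\begin{enumerate}
\item For $\mu$-almost all $\lambda$,
\[
 \mathfrak m(\lambda)=\rank\Big(\frac{d\mu_{xy}}{d\mu}(\lambda)\Big)_{x\in X,\,y\in Y}.
\]
The functions $M(\cdot;x,y)$, $(x,y)\in X\times Y$, determine $A$ up to unitary equivalence.
\item For each $\lambda\in\R$ the map $u\mapsto\partial_\nu u|_X$ is injective on $\ker(A-\lambda)$. It maps a dense subspace of $\ker(A-\lambda)$ onto $\spann\{R(\lambda;\cdot,y)|_X:y\in Y\}$.
\item A real $\lambda$ lies in $\rho(A)$ if and only if the functions in {\rm(i)} continue analytically into a common neighborhood of $\lambda$. Moreover,
\[
 \sigma_{\rm ac}(A)=\clac\Big(\bigcup_{(x,y)\in X\times Y}\Sigma_{\rm ac}(x,y)\Big).
\]
If $a<b$ are not eigenvalues, then $\sigma_{\rm sc}(A)\cap(a,b)=\emptyset$ if and only if \eqref{sc} holds for all $(x,y)\in X\times Y$.
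\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{K} the rank is at most $\mathfrak m(\lambda)$. Let $r\le\mathfrak m(\lambda)$ be finite. By Corollary~\ref{cor:uc}~(i) the functions $\partial_\nu u_k(\lambda)$, $k\le r$, are linearly independent on $Y$. Choose $y_1,\dots,y_r\in Y$ with $\det(\partial_\nu u_k(\lambda)(y_j))\ne0$. Then $(K_\lambda(y_i,y_j))$ is positive definite, so the functions $K_\lambda(\cdot,y_j)$ are linearly independent on $\Gamma$. They are normal derivatives of solutions, and hence they remain independent on $X$. Thus the rank is at least $r$.

The functions $M(\cdot;x,y)$ determine the measures $\mu_{xy}$ by Stieltjes inversion. Since $\mathfrak m\ge1$, a Borel set is $\mu$-null if and only if it is $|\mu_{xy}|$-null for all $(x,y)\in X\times Y$. The rank does not change when $\mu$ is replaced by an equivalent measure. So the class of $\mu$ and the function $\mathfrak m$ are determined, and they form a complete set of unitary invariants.

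(ii) Injectivity follows from Corollary~\ref{cor:uc}~(i). The vectors $e_y=\theta(\lambda)E(\{\lambda\})\xi_y$ satisfy $(u,e_y)=\partial_\nu u(y)$ for $u\in\ker(A-\lambda)$. By the same corollary those with $y\in Y$ span a dense subspace. Finally $\partial_\nu e_y(x)=(e_y,e_x)=\mu_{xy}(\{\lambda\})=R(\lambda;x,y)$.

(iii) This follows from the description of the $\mu$-null sets just given, from \eqref{rep}, and from (a), (b) and (d) in the previous proof.
\end{proof}

No finite set can take the place of $X$ or $Y$, whatever the domain.

\begin{proposition}\label{prop:sharp}
Let $X\subset\Gamma$ be finite and let $-\Delta_D$ be the Dirichlet Laplacian on $\Omega$. There is a real $q\in C_c^\infty(\Omega)$ such that $-1$ is an isolated eigenvalue of $A=-\Delta_D+q$, but $M(\cdot;x,y)$ continues analytically into $-1$ whenever $x\in X$ or $y\in X$.
\end{proposition}

\begin{proof}
Take Green's functions of $-\Delta_D+1$ with $\#X+1$ distinct poles. Some nontrivial real linear combination has zero normal derivative on $X$. Near each pole which occurs in it, the combination tends to $+\infty$ or to $-\infty$. We change it in small balls about these poles so that it is smooth and has no zeros there. The result $u\neq0$ lies in $\dom\Delta_D$. Put $q=(\Delta u-u)/u$ in the balls and $q=0$ elsewhere. Then $Au=-u$, and $-1$ lies below the essential spectrum.

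Next we make the eigenvalue simple. Take $0\le\phi\in C_c^\infty(\Omega)$, $\phi\ne0$, supported in a ball where $u\ne0$. Then $ue^{\eps\phi}$ is an eigenfunction with eigenvalue $-1$ for the potential
\[
 q_\eps=q+\eps u^{-2}\diver(u^2\nabla\phi)+\eps^2|\nabla\phi|^2,
\]
and it equals $u$ near $\Gamma$. For $v\in\ker(A+1)$ one has $\diver(u^2\nabla(v/u))=0$ in that ball, and therefore
\[
 \int|v|^2u^{-2}\diver(u^2\nabla\phi)=2\int\phi\,u^2|\nabla(v/u)|^2 .
\]
By unique continuation this is positive unless $v\in\C u$. First order perturbation theory shows that $-1$ is a simple eigenvalue for small $\eps>0$. For such $q_\eps$ we have $\mu_{xy}(\{-1\})=0$ if $x\in X$ or $y\in X$, and \eqref{rep} finishes the proof.
\end{proof}

\begin{remark}
For $n=2$, Theorem~\ref{thm:thick} and Proposition~\ref{prop:sharp} give a complete answer: if $X\Subset\Gamma$, the kernel on $X\times X$ off the diagonal detects the spectrum of every $A$ through its singularities if and only if $X$ is infinite.

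The size of the exceptional sets in Theorem~\ref{thm:two} is optimal for every $n$. Consider the Dirichlet Laplacian on $\prod_j(0,l_j)$ with rationally independent $l_j^{-2}$, and let $\Gamma$ be the open face in $\{x_n=0\}$. The eigenvalues are simple and the eigenfunctions are products of sines. If $y_j/l_j$ is rational for some $j<n$, then some eigenvalue is not a pole of $M(\cdot;x,y)$ for any $x$. So $Z$ must contain a dense countable union of pieces of $(n-2)$-planes.
\end{remark}

\section{A Borg--Marchenko theorem at one boundary point}

The last main result strengthens unitary equivalence to equality when the two sets are thick at the same point. The case $X=Y$ is included.

\begin{theorem}\label{thm:BM}
Let $A_1,A_2$ be selfadjoint operators as in \eqref{A}, for the same $\Omega$ and $\Gamma$ and for potentials $q_1,q_2$. Let $X$ and $Y$ be thick at $x_0\in\Gamma$. If
\[
 M_1(z;x,y)=M_2(z;x,y),\qquad z\in\C\setminus\R,\ x\in X,\ y\in Y,\ x\ne y,
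\]
then $A_1=A_2$. In particular, $q_1=q_2$ almost everywhere in $\Omega$.
\end{theorem}

We keep these hypotheses until the end of the proof, take $X$ and $Y$ countable and disjoint, and use the coordinates at $x_0=0$ from Section~2. The plan is to construct a unitary operator intertwining $A_1$ and $A_2$, and then to show that it is the identity.

\begin{lemma}\label{lem:U}
There is a unitary operator $U$ in $L^2(\Omega)$ with $UA_1=A_2U$ and
\begin{equation}\label{Utrace}
 \partial_\nu(Uv)(x)=\partial_\nu v(x),\qquad x\in X,\ v\in\dom A_1^{2N}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eig} to $A_j$, with measure $\mu^j$. Put $\mu=\mu^1+\mu^2$ and multiply the $u_k^j$ by $(d\mu^j/d\mu)^{1/2}$. Then \eqref{K} holds for both operators with this $\mu$. By hypothesis $K_\lambda^1=K_\lambda^2$ on $X\times Y$ for almost all $\lambda$. We fix such a $\lambda$, omit it from the notation, and claim that $K^1=K^2$ on $X\times X$.

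For either operator let $\cR$ be the space of functions $\sum_kc_k\partial_\nu u_k$ on $\Gamma$, $c\in\ell^2$, with the quotient norm. It is a Hilbert space with reproducing kernel $K$. Let $\cR_l=\{f\in\cR:f=O(|x'|^l)\text{ at }x_0\}$, $l\ge0$. By Corollary~\ref{cor:uc}~(i) we have $\bigcap_l\cR_l=\{0\}$, and each $f\in\cR_l$ satisfies
\[
 f(x)=(\pi_lf)(x')+o(|x'|^l)
\]
with a homogeneous polynomial $\pi_lf$ of degree $l$, where $\ker\pi_l=\cR_{l+1}$. By thickness $\pi_lf$ can be read off from $f|_X$, and also from $f|_Y$. If $\cR_l$ is closed, then $\pi_l$ is continuous by the Banach--Steinhaus theorem. So by induction all $\cR_l$ are closed, and $\cR_l\ominus\cR_{l+1}$ has a finite orthonormal basis $(e_{l\alpha})_\alpha$. The polynomials $p_{l\alpha}=\pi_le_{l\alpha}$ are linearly independent. The reproducing kernels $K_{(l)}$ of $\cR_l$ satisfy $K_{(0)}=K$ and
\begin{equation}\label{layers}
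 K_{(l)}(x,y)=\sum_\alpha e_{l\alpha}(x)\overline{e_{l\alpha}(y)}+K_{(l+1)}(x,y).
\end{equation}

Suppose that $K^1_{(l)}=K^2_{(l)}$ on $X\times Y$, and hence by symmetry on $Y\times X$. Applying $\pi_l$ in the first variable gives
\begin{equation}\label{lead}
 \sum_\alpha\overline{e^1_{l\alpha}(y)}\,p^1_{l\alpha}=\sum_\alpha\overline{e^2_{l\alpha}(y)}\,p^2_{l\alpha},\qquad y\in X\cup Y.
\end{equation}
Taking leading terms in $y$ shows that $\sum_\alpha p^j_{l\alpha}(x')\overline{p^j_{l\alpha}(y')}$ does not depend on $j$. Both families $(p^j_{l\alpha})_\alpha$ are linearly independent, so both are orthonormal bases of the space with this reproducing kernel. After a unitary change of the basis $(e^2_{l\alpha})_\alpha$ they coincide. Then \eqref{lead} gives $e^1_{l\alpha}=e^2_{l\alpha}$ on $X\cup Y$, and \eqref{layers} gives $K^1_{(l+1)}=K^2_{(l+1)}$ on $X\times Y$. By induction this holds for all $l$. Since the $e^j_{l\alpha}$ together form an orthonormal basis of $\cR^j$, the claim follows.

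Consequently $(E_1(\cdot)\xi^1_y,\xi^1_x)=(E_2(\cdot)\xi^2_y,\xi^2_x)$ for all $x,y\in X$. By Corollary~\ref{cor:uc}~(ii) the assignment $E_1(\Lambda)\xi^1_x\mapsto E_2(\Lambda)\xi^2_x$ extends to a unitary operator $U$. It intertwines the spectral measures, and $U\xi_x^1=\xi_x^2$ gives \eqref{Utrace}.
\end{proof}

\begin{lemma}\label{lem:dist}
The operator $U$ commutes with multiplication by $\beta=\min\{d(\cdot,p),r_0\}^2$ in each of the following cases.
\begin{enumerate}
\item $p=x_0$ and $r_0>0$ is sufficiently small.
\item $\overline{B(p,3r_0)}\subset\Omega$, and $U$ is the identity on $L^2(V)$ for some neighborhood $V$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\Omega\cap B(p,3r_0)$ and $D_r=\{x\in\Omega:d(x,p)<r\}$. In case (i) take $r_0$ so small that $D$ is connected and $\overline D\subset\hO$. Let $A^D_j$ be the semibounded realization of $-\Delta+q_j$ with form domain $H_0^1(D)$. By finite speed of propagation, $\cos(t(A_j^D)^{1/2})$ maps $L^2(D_r)$ into $L^2(D_{r+|t|})$.

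Let $0<\eps,r\le r_0$, $|t|<r$ and $f\in C_c^\infty(D_\eps)$. The function $w_j(t)=\cos(t(A_j^D)^{1/2})f$, extended by zero, is an element of $\cH$ with compact support in $\hO$. So it lies in $\dom A_j$, and $w_j''=-A_jw_j$. For bounded $\Lambda$ it follows that
\begin{equation}\label{local}
 E_j(\Lambda)w_j(t)=\cos(tA_j^{1/2})E_j(\Lambda)f .
\end{equation}
For small $\eps$ we shall define closed subspaces $\cK_j\subset L^2(D)$ with
\begin{equation}\label{sandwich}
 U\cK_1=\cK_2,\qquad L^2(D_r)\subset\cK_j\subset L^2(D_{r+\eps}).
\end{equation}

In case (ii) let $D_\eps\subset V$ and let $\cK_j$ be the closed span of all the $w_j(t)$ above. Since $Uf=f$, \eqref{local} gives $Uw_1(t)=w_2(t)$. The upper inclusion is finite speed of propagation.

In case (i) put $\widehat h(\lambda)=\int h(t)\cos(t\sqrt\lambda)\,dt$ for $h\in C_c^\infty(-r,r)$. This function decreases rapidly on $\sigma(A_j^D)$. For $x\in X$ with $d(x,p)<\eps$ we can therefore define $k^j_{h,x}\in L^2(D)$ by
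\[
 (g,k^j_{h,x})=\partial_\nu\big(\widehat h(A_j^D)g\big)(x),\qquad g\in L^2(D).
\]
Let $\cK_j$ be the closed span of these vectors. If $g=0$ on $D_{r+\eps}$, then $\widehat h(A_j^D)g=0$ on $D_\eps$; this is the upper inclusion. For $v\in\ran E_j(\Lambda)$, pairing \eqref{local} with $v$ shows that $\widehat h(A_j)v=\widehat h(A_j^D)(v|_D)$ on $D_\eps$. Hence for $v\in\ran E_1(\Lambda)$, by \eqref{Utrace},
\[
 (v,k^1_{h,x})=\partial_\nu\big(\widehat h(A_1)v\big)(x)=\partial_\nu\big(\widehat h(A_2)Uv\big)(x)=(Uv,k^2_{h,x}).
\]
Thus $Uk^1_{h,x}=k^2_{h,x}$.

For the lower inclusion let $g\in L^2(D)\ominus\cK_j$, and let $h_\delta$ be an even mollifier supported in $(-\delta,\delta)$. The wave
\[
 w(t)=\cos(t(A_j^D)^{1/2})\,\widehat{h_\delta}(A_j^D)g=\int h_\delta(s-t)\cos(s(A_j^D)^{1/2})g\,ds
\]
is smooth in $t$ with values in $\dom A_j^D$. Let $|t|<r-\delta$. In case (i) the normal derivative of $w(t)$ vanishes on $X$ near $x_0$, and in case (ii) $w(t)$ vanishes on $D_\eps$. Proposition~\ref{prop:uc} or Tataru's theorem, applied in $D$, gives $w(0)=0$ on $D_{r-\delta}$. Letting $\delta\searrow0$ we get $g=0$ on $D_r$. This proves \eqref{sandwich}.

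By \eqref{sandwich}, both $U$ and $U^*$ map $L^2(D_{r'})$ into $L^2(D_r)$ for $r'<r\le r_0$. So $L^2(D_r)$ reduces $U$ for all $r\le r_0$, and $U$ commutes with $\beta$.
\end{proof}

At the boundary only one distance function is available, and it does not separate points. We make up for this by using dilations.

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
\emph{Step 1: dilations.} In either case of Lemma~\ref{lem:dist} take $p$ as the origin and put $(S_tf)(x)=t^{-n/2}f(x/t)$. Let $f,g\in C_c^\infty(\R^n)$ be such that, for $0<t\le t_0$, the supports of $F=S_tf$ and $G=S_tg$ lie in an open subset of $\Omega$ on which $\beta=|x|^2$. Then
\[
 [A_j,\beta]F=-(4x\cdot\nabla+2n)F=4t\,\partial_tF,
\]
and likewise for $G$. Since $UA_1=A_2U$ and $U\beta=\beta U$,
\[
 4t\,\partial_t(UF,G)=(U[A_1,\beta]F,G)+(UF,[A_2,\beta]G)=0 .
\]
Therefore
\begin{equation}\label{const}
 (US_tf,S_tg)\ \text{ is independent of }t\in(0,t_0].
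\end{equation}

\emph{Step 2: blow-up at $x_0$.} Let $p=x_0$ and $\Omega_t=t^{-1}\Omega$. In $L^2(\Omega_t)$ consider $U_t=S_t^{-1}US_t$ and $A_{j,t}=t^2S_t^{-1}A_jS_t$; the latter acts as $-\Delta+t^2q_j(t\,\cdot)$. All functions are extended by zero to $\R^n$. For each $c>0$, the part of the cone $\{x_n>c|x|\}$ near $0$ lies in $\Omega$, and $\beta=|x|^2$ there. So \eqref{const} applies to all $f,g\in C_c^\infty(\R^n_+)$, with $t_0$ depending only on their supports. Hence there is a contraction $W$ in $L^2(\R^n_+)$ such that, for these $f$ and $g$,
\begin{equation}\label{W}
 (U_tf,g)=(Wf,g),\qquad 0<t\le t_0 .
\end{equation}
It commutes with all $S_s$, and $U_tf\to Wf$ weakly in $L^2(\R^n)$ as $t\searrow0$.

Let $A_0$ be the Dirichlet Laplacian on $\R^n_+$ and let $z\in\C\setminus\R$. We claim that if $f_t\in L^2(\Omega_t)$ are bounded and converge weakly to $f_0$, then $v_t=(A_{j,t}-z)^{-1}f_t$ converges weakly to $(A_0-z)^{-1}f_0$. Indeed, $v_t$ is bounded in $L^2(\R^n)$. By Caccioppoli's inequality it is also bounded in $H^1$ of each ball for small $t$. Any weak limit point $v$ thus lies in $L^2(\R^n)\cap H^1_{\rm loc}(\R^n)$, vanishes for $x_n<0$, and solves $(-\Delta-z)v=f_0$ in $\R^n_+$. Odd reflection and the Fourier transform identify $v$ with $(A_0-z)^{-1}f_0$.

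Let $\phi(\lambda)=\theta(\lambda)^{-1}(\lambda-z)^{-1}$ and $f\in C_c^\infty(\R^n_+)$. Using the claim $2N+1$ times we obtain the weak limits
\[
 \phi(A_{1,t})f\to\phi(A_0)f,\qquad U_t\phi(A_{1,t})f=\phi(A_{2,t})U_tf\to\phi(A_0)Wf .
\]
On any fixed ball the rescaled boundaries are uniformly $C^{1,1}$ and the rescaled potentials are uniformly bounded. So \eqref{reg} holds there with a uniform constant, and both families are bounded in $C^{1,1/2}(\overline{\Omega_t\cap B_2})$. Let $e\in\Tan(X,x_0)$, and choose $x_l\in X$ with $t_l=|x_l|\to0$ and $x_l/t_l\to e$. By \eqref{Utrace}, for $t=t_l$ the two functions have the same normal derivative at $x_l/t_l$. By equicontinuity of the gradients we may pass to the limit. For $g=(W-1)f$ this gives
\[
 \big((A_0-z)^{-1}g,\xi^0_e\big)=\partial_\nu\big(\phi(A_0)g\big)(e)=0,\qquad z\in\C\setminus\R,
\]
where the index $0$ refers to $A_0$. Equivalently, the measure $(E_0(\cdot)g,\xi_e^0)$ vanishes, that is,
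\begin{equation}\label{cone}
 \partial_\nu\big(E_0(\Lambda)g\big)(e)=0\quad\text{for all bounded Borel sets }\Lambda .
\end{equation}
Now $S_sg=(W-1)S_sf$ and $E_0(\Lambda)S_s=S_sE_0(s^2\Lambda)$. Hence \eqref{cone} remains true with $e$ replaced by any point of the cone $\{se:s>0,\ e\in\Tan(X,x_0)\}$. This cone is thick at $0$, so Corollary~\ref{cor:uc}~(ii), applied to $A_0$, gives $g=0$. Thus $W=1$.

By \eqref{W} we now have $(US_tf,S_tf)=\|f\|^2$ for $t\le t_0$. As $U$ is unitary, $US_tf=S_tf$. Letting $f$ range over the test functions on a fixed ball, we see that $U$ is the identity on $L^2(V)$ for some ball $V\subset\Omega$.

\emph{Step 3: propagation.} Let $\Omega'$ be the set of all points of $\Omega$ having a neighborhood $V$ such that $U$ is the identity on $L^2(V)$. It is open, and nonempty by Step~2. Let $p\in\Omega'$ and $\overline{B(p,3r_0)}\subset\Omega$. For $f=g\in C_c^\infty(B(p,r_0))$, \eqref{const} holds with $t_0=1$ and dilations about $p$. For small $t$ the value is $\|f\|^2$, so $(Uf,f)=\|f\|^2$ and $Uf=f$. Hence $B(p,r_0)\subset\Omega'$, which shows that $\Omega'$ is closed in $\Omega$. Since $\Omega$ is connected, $\Omega'=\Omega$. Therefore $U=1$ and $A_1=A_2$.
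\end{proof}

\begin{remark}
Neither geometric hypothesis of Theorem~\ref{thm:BM} can be omitted. Consider Dirichlet operators with bounded potentials on $\Omega=\R^{n-1}\times(0,1)$. A potential and its mirror image in $\{x_1=0\}$ have the same kernel on the $(n-2)$-dimensional set $\partial\Omega\cap\{x_1=0\}$, which is not thick.

Next let $X$ and $Y$ be the lower and the upper boundary plane and let $q=q(x_n)$; examples of this type appear in \cite{DKN}. The part of $M(z)$ from $Y$ to $X$ is the Fourier multiplier $-1/s(1,z-|k|^2)$, where $s(\cdot,\lambda)$ solves $-s''+qs=\lambda s$ with $s(0)=0$, $s'(0)=1$. By constancy of the Wronskian it does not change when $q$ is replaced by $q(1-\cdot)$. So for sets at positive distance the unitary equivalence in Theorem~\ref{thm:thick} cannot be improved to equality.
\end{remark}

\begin{remark}
Nothing is assumed about $\partial\Omega\setminus\Gamma$. The results therefore also apply to selfadjoint realizations whose potential has arbitrary singularities on a closed null set which neither meets $\Gamma$ nor disconnects $\Omega$, such as Coulomb singularities: one removes that set from $\Omega$. Variable leading coefficients and a merely Lipschitz $\Gamma$, which \cite{BR20} allows for data on open sets, are not treated here.
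\end{remark}

\end{document}
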